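\documentclass[preprint,12pt]{elsarticle}
\usepackage{hyperref}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{proof}{Proof}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Haar graphical representations of small valency\\ for finite and infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Haar graphical representation of a group $R$ is a bipartite graph whose full automorphism group is $R$, acting regularly on each of the two parts. Morris and Spiga proved that all but ten finite non-abelian groups have such a representation. Their bound on its valency is about $|R|/2$.

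We extend this classification to all groups, and we determine the valency that is needed up to an additive constant. Every infinite non-abelian group has a Haar graphical representation. Moreover, apart from the ten exceptions, a non-abelian group with $d$ generators has one of valency at most $d+\log_2d+O(1)$. No such graph has valency less than the minimum number of generators plus one, and there are groups requiring valency $d+\log_2 d-1$. The corresponding statement holds for abelian groups, where one extra automorphism is unavoidable. For $d\ge 2^{13}$ we determine the worst case over all $d$-generated groups to within $2$.

As applications, every infinite group has a semiregular poset representation with two orbits, which answers part of a problem of Barmak, and every group of order $n$ is the automorphism group of a distributive lattice with $(1+o(1))2^{n+1}$ elements, which is asymptotically best possible.
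\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Groups and graphs in this paper may be infinite. We write $d(R)$ for the least number of generators of a group $R$. For $D\subseteq R$, the \term{Cayley digraph} $\Cay(R,D)$ has vertex set $R$ and an arc from $x$ to $y$ whenever $yx^{-1}\in D$. If its only automorphisms are the right translations, it is called a \term{DRR}, or a \term{GRR} when $D=D^{-1}$.

Babai showed that every infinite group has a DRR~\cite{BabaiInf}, and that only five finite groups do not~\cite{Babai}. The classification of the finite groups with a GRR was completed by Godsil~\cite{Godsil}. Leemann and de la Salle~\cite{LS} extended it to finitely generated groups, using graphs of finite valency. Recently Sutherland~\cite{Sutherland} dealt with all infinite groups, using graphs of valency $|R|$.

We study the bipartite version of this problem, and ask both which groups can be represented and how sparse the representing graph can be.

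\subsection{Haar graphs}

For $S\subseteq R$, the \term{Haar graph} $\Haar(R,S)$ has parts $R\times\{-1\}$ and $R\times\{1\}$, with $(x,-1)$ joined to $(y,1)$ when $yx^{-1}\in S$. Its valency is $|S|$. The maps $\rho_g:(x,\varepsilon)\mapsto(xg,\varepsilon)$ form a group $\hat R\cong R$ of automorphisms, and the graph is a \term{Haar graphical representation}, or HGR, if there are no others. When $R$ is abelian there always is another one, namely $\iota:(x,\varepsilon)\mapsto(x^{-1},-\varepsilon)$. To treat the two cases together, we call $\Haar(R,S)$ \term{tight} if it is connected and
\[
\Aut(\Haar(R,S))=\begin{cases}\hat R&\text{when $R$ is non-abelian,}\\ \hat R\rtimes\langle\iota\rangle&\text{when $R$ is abelian.}\end{cases}
\]
If $R$ has a tight Haar graph, we let $v(R)$ be the least valency of one.

Morris and Spiga solved a problem of Feng, Kov\'acs, Wang and Yang~\cite{FKWY} by proving the following.\footnote{This is~\cite[Theorem~1.1]{MS}, with connectedness supplied by~\cite[Lemma~2.3]{MS}. We leave out $C_2$, whose only connected Haar graph is a $4$-cycle.}

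\begin{theorem}[\cite{MS}]\label{thm:MS}
Every finite group of order at least $3$ has a tight Haar graph, except for the twenty-two groups in~\cite[Table~1]{MS}. These have order at most $32$, and ten of them are non-abelian.
\end{theorem}

Their proof gives the bound $(|R|-6)/2$ on the valency for large $R$, and its inductive step places nearly a whole coset of a maximal normal subgroup in $S$. Gan, Spiga and Xia~\cite{GSX} showed that almost all Haar graphs of a large finite group are tight; almost all of these have valency close to $|R|/2$. A multipartite version of Theorem~\ref{thm:MS} appears in~\cite{DFXY}. As for sparse graphs, Barmak~\cite{Barmak} showed that valency $6$ suffices to exclude extra automorphisms fixing the two parts, provided that $R$ has two generators satisfying no relation of length at most $21$.

Our main result removes the finiteness hypothesis from Theorem~\ref{thm:MS} and brings the valency down to the number of generators plus a logarithmic term.

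\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $R$ be a finite or infinite group of order at least $3$, other than the twenty-two groups of Theorem~$\ref{thm:MS}$. Then $R$ has a tight Haar graph, and
\begin{enumerate}
\item if $R$ is finitely generated, then
\[d(R)+1\le v(R)\le d(R)+\log_2d(R)+c;\]
\item if $R$ is not finitely generated, then $v(R)=|R|$.
\end{enumerate}
In particular, all but ten non-abelian groups have an HGR.
\end{theorem}

Thus $v(R)/d(R)\to1$ as $d(R)\to\infty$, uniformly in $R$. The logarithmic term cannot be improved, and for large $d(R)$ we can be much more precise. Let $m(d)$ be the least positive integer $m$ with
\[2^m\ge d+2m+1.\]
For $d\ge2^{13}$ we have $m(d)\ge14$ and $\log_2d<m(d)\le\log_2d+2$.

\begin{theorem}\label{thm:large}
Let $d\ge2^{13}$. Then
\begin{enumerate}
\item\label{large1} every group $R$ with $d(R)=d$ has a tight Haar graph, and $v(R)\le d+m(d)+3$;
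\item\label{large2} $v(C_2^d)\ge d+m(d)+1$;
\item\label{large3} $v(D_8\times C_2^{d-2})\ge d+\log_2d-1$, where $D_8$ is dihedral of order $8$.
\end{enumerate}
\end{theorem}

The maximum of $v(R)$ over the groups with $d(R)=d\ge 2^{13}$ is therefore one of three consecutive integers. We have not been able to decide which, or whether it is attained by $C_2^d$. We have made no attempt to control $c$: for $d\ge2^{13}$ one may take $c=5$, but the value that our proof gives for smaller $d$ is very large. Theorem~\ref{thm:MS} is used only for groups of bounded order.

\subsection{Representations of groups on posets and lattices}

A \term{semiregular poset representation} of $R$ is a poset whose automorphism group is isomorphic to $R$ and has trivial point stabilisers. It is \term{regular} if there is a single orbit. Babai~\cite{BabaiInf,Babai} showed that three orbits suffice for all but finitely many groups. Barmak~\cite{Barmak} asked which groups, finite or infinite, have such a representation with two orbits, and which have a regular one. For finite groups the answer is in~\cite{MS}. We complete the answer to the first question.

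\begin{corollary}
Every infinite group has a semiregular poset representation of height one with two orbits. Every group that maps onto $\mathbb Z$ with infinite kernel has a regular poset representation.
\end{corollary}
\begin{proof}
Take a tight Haar graph and put $(x,-1)<(y,1)$ for each of its edges. The automorphism group of this poset is $\hat R$. The second assertion follows from the theorem of Barmak~\cite{Barmak} that, if $N\not\cong C_2$ has a semiregular poset representation of height one with two orbits, then every semidirect product $N\rtimes\mathbb Z$ has a regular poset representation.\qed
\end{proof}

Babai~\cite{Babai} represented each group of order $n$ on a distributive lattice with at most $8^n$ elements, and showed that $2^n$ elements may be needed. The upper bound was lowered to $2^{3n/2}$ in~\cite{MS}. The construction used there, applied to our graphs, gives the correct asymptotics.

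\begin{corollary}
Every group of order $n\ge2$ is isomorphic to the automorphism group of a distributive lattice with at most $2^{n+1}+O(n^3\log^2n)$ elements. For $C_p$, with $p$ an odd prime, at least $2^{p+1}-1$ elements are needed.
\end{corollary}
\begin{proof}
Recall that every finite distributive lattice $L$ is the lattice of ideals of a poset $P$, that $\Aut(L)\cong\Aut(P)$, and that $|L|$ is the number of antichains of $P$. Every finite group occurs as $\Aut(L)$ by~\cite{Birkhoff}, so we may assume that $n$ is large.

Let $\Haar(R,S)$ be tight of valency $k=v(R)$. As $d(R)\le\log_2n$, we have $2^k=O(n\log n)$. Put $(x,-1)<(y,1)$ when $yx^{-1}\notin S$. This poset has automorphism group $\hat R$. Exactly $2^{n+1}-1$ of its antichains lie within one part. Any other antichain is the vertex set of a complete bipartite subgraph of $\Haar(R,S)$, and there are at most $n4^k$ of these.

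Now let $\Aut(P)\cong C_p$. The orbits are antichains of size $1$ or $p$. If only one had size $p$, then $\mathrm{Sym}(p)$ would act on $P$. So at least two have size $p$, and their subsets give $2^{p+1}-1$ antichains.\qed
\end{proof}

\subsection{Methods}

Section~\ref{sec:large} contains the main construction. We start from a generating set of minimum size and add about $\log_2d$ products of generators, each of which reveals one binary digit of the label of each generator. Two further elements allow these products to be recognised in the graph. The starting point is the familiar fact that no member of an irredundant generating set occurs exactly once in a relation; see for instance~\cite{DLMS}.

Section~\ref{sec:generic} deals with the remaining groups. Here we borrow two ideas. One is to prescribe numbers of common neighbours by adding elements in general position, as is done for Cayley graphs in~\cite{LS,Sutherland}. The other is to extend a representation of a subgroup whose cosets can be recognised, as in~\cite{MS,Sutherland}.

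\section{Elementary results}

We give the pair $\{(x,-1),(y,1)\}$ the \term{colour} $yx^{-1}$, so the edges of $\Haar(R,S)$ are the pairs with colour in $S$. The group $\hat R$ preserves colours and is transitive on the pairs of each colour. Edges that share a vertex have different colours.

We write $\Aut(\Haar(R,S))_0$ for the group of automorphisms fixing each part setwise. If the graph is connected, this subgroup has index at most $2$. Hence a connected Haar graph of an abelian group is tight if and only if $\Aut(\Haar(R,S))_0=\hat R$.

For odd $k$, an \term{alternating product} is an expression
\[[y_1,\ldots,y_k]=y_1y_2^{-1}y_3\cdots y_{k-1}^{-1}y_k.\]
A walk from $(x,-1)$ with successive colours $y_k,\ldots,y_1$ ends at $([y_1,\ldots,y_k]x,1)$. For $Y\subseteq R$, let $\spn(Y)$ be the set of alternating products of elements of $Y$. Let $|g|_Y$ be the least length of such a product equal to $g$, with $|g|_Y=\infty$ if there is none. This is the distance in $\Haar(R,Y)$ between the ends of any pair of colour $g$.

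For $y\in Y$ we have $\spn(Y)=y\langle Y^{-1}Y\rangle$, and $\langle Y^{-1}Y\rangle=\langle y^{-1}Y\rangle$. So $\Haar(R,Y)$ is connected if and only if $\spn(Y)=R$, in which case we say that $Y$ \term{spans} $R$. If $R$ is finitely generated, the least size of a spanning set is $d(R)+1$. We call a spanning set of this size a \term{basis}, and a subset of a basis \term{free}.

\begin{lemma}\label{lem:free}
Let $Y$ be free and let $g=[y_1,\ldots,y_k]$ with $y_1,\ldots,y_k\in Y$.
\begin{enumerate}
\item\label{free1} No closed walk in $\Haar(R,Y)$ uses a colour exactly once.
\item\label{free2} If $y$ occurs exactly once among $y_1,\ldots,y_k$, then $g\notin\spn(Y\setminus\{y\})$ and $(Y\setminus\{y\})\cup\{g\}$ is free.
\item\label{free3} If $y_1,\ldots,y_k$ are distinct, then $|g|_Y=k$, and every shortest path in $\Haar(R,Y)$ joining the ends of a pair of colour $g$ uses precisely the colours $y_1,\ldots,y_k$.
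\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\supseteq Y$ be a basis. No $y\in X$ lies in $\spn(X\setminus\{y\})$, since otherwise $d(R)$ elements would span $R$. This gives~\eqref{free1}. In~\eqref{free2}, solving for $y$ shows that $y\in\spn((Y\setminus\{y\})\cup\{g\})$. Hence $g\notin\spn(Y\setminus\{y\})$, and $(X\setminus\{y\})\cup\{g\}$ is a basis. In~\eqref{free3}, every path joining the two ends uses each $y_i$, by~\eqref{free2}.\qed
\end{proof}

Given $\Haar(R,S)$, we call $Y\subseteq S$ \term{invariant} if every automorphism preserves the set of edges with colour in $Y$. We call $s\in S$ invariant if $\{s\}$ is. Unions, intersections and differences of invariant sets are invariant. If $K$ and $Y$ are invariant, then so is $\{g\in K\mid |g|_Y=\ell\}$, for each $\ell\le\infty$. So too is the set of colours appearing on shortest paths of $\Haar(R,Y)$ that join the ends of an edge with colour in $K$. We use these remarks without further comment.

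\begin{lemma}\label{lem:K23}
Suppose that, in every $4$-cycle of $\Haar(R,S)$, an edge of colour $y$ is opposite another edge of colour $y$. Then no edge of colour $y$ lies in a subgraph $K_{2,3}$.
\end{lemma}
\begin{proof}
Suppose the parts of such a subgraph are $\{a,b\}$ and $\{c_1,c_2,c_3\}$, and that $ac_1$ has colour $y$. Then $bc_2$ and $bc_3$ both have colour $y$, which is impossible.\qed
\end{proof}

The last lemma of this section controls the automorphisms that exchange the two parts. Its first assertion is a form of~\cite[Lemma~2.5]{MS}. A \term{reversal} of $R$ is a map $\sigma:g\mapsto a\,\alpha(g)^{-1}b$, where $a,b\in R$ and $\alpha\in\Aut(R)$. It satisfies
\[\sigma([y_1,\ldots,y_k])=[\sigma(y_k),\ldots,\sigma(y_1)],\]
and so it is determined by its values on a spanning set.

\begin{lemma}\label{lem:reversal}
\begin{enumerate}
\item\label{rev1} Let $\Gamma=\Haar(R,S)$ be connected, with $\Aut(\Gamma)_0=\hat R\ne\Aut(\Gamma)$. Then there is a reversal $\sigma$ such that every automorphism outside $\hat R$ maps pairs of colour $g$ to pairs of colour $\sigma(g)$, for all $g\in R$.
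\item\label{rev2} If $g,h,x\in R$ and $gh\ne hg$, then every reversal moves at least one of $x$, $gx$, $hx$, $ghx$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi\in\Aut(\Gamma)\setminus\hat R$. As $\hat R$ has index $2$, there is $\alpha\in\Aut(R)$ with $\varphi^{-1}\rho_g\varphi=\rho_{\alpha(g)}$ for all $g$. Write $(1,-1)^\varphi=(a,1)$ and $(1,1)^\varphi=(b^{-1},-1)$. Then $(x,-1)^\varphi=(a\alpha(x),1)$ and $(y,1)^\varphi=(b^{-1}\alpha(y),-1)$, and these form a pair of colour $a\,\alpha(yx^{-1})^{-1}b$. Since $\hat R$ preserves colours, this proves~\eqref{rev1}.

A reversal fixing $x$, $gx$ and $hx$ maps $ghx=[gx,x,hx]$ to $[hx,x,gx]=hgx$. This proves~\eqref{rev2}.\qed
\end{proof}

\section{Explicit constructions for groups with many generators}\label{sec:large}

Throughout this section $d\ge2^{13}$, $m=m(d)\ge14$ and $[m]=\{1,\ldots,m\}$. We first choose the binary labels for the elements of a basis.

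\begin{lemma}\label{lem:patterns}
There is a family $\mathcal P$ of $d+1$ subsets of $[m]$ with the following properties, where $\delta_j$ is the number of members of $\mathcal P$ containing $j$.
\begin{enumerate}
\item\label{pat1} Every $\delta_j$ is odd, $\delta_1\ne\delta_2$, and $\delta_3,\ldots,\delta_m$ are distinct.
\item\label{pat2} The sets $\{1,m\}$, $\{2,m\}$ and $\{1,2,m\}$ are not in $\mathcal P$. All other sets of size at most $2$ are in $\mathcal P$.
\item\label{pat3} For each non-empty $J\subseteq[m]$, at least $m$ members of $\mathcal P$ meet $J$ in exactly one point.
\end{enumerate}
\end{lemma}
\begin{proof}
We list the $q=2^m-d-1$ subsets to be omitted. The definition of $m$ gives $2m\le q<2^{m-1}+2m-2$. So we may write $q=(2m-5)+f+4e$, with $1\le f\le4$ and $0\le2e\le2^{m-2}$. Let $N=\{2,\ldots,m-1\}$ if $m$ is odd, and $N=\{1,\ldots,m-1\}$ if $m$ is even. We omit
\begin{itemize}
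\item the $2m-5$ sets $\{1,m\}$, $\{2\}\cup\{i,\ldots,m\}$ and $\{1,2\}\cup\{i,\ldots,m\}$, where $4\le i\le m$;
\item $f$ sets of size at least $3$ that partition $N$, which is possible as $|N|\ge12$;
\item $2e$ pairs of complementary sets, involving no set listed above and no set of size at most $2$.
\end{itemize}
There are enough such pairs, because $2^{m-1}-(2m-1)-(1+m+\binom m2)\ge2^{m-2}$. Part~\eqref{pat2} is clear.

The number of omitted sets containing $j$ is $2j-5+2e$ for $3\le j\le m$, and $2m-5+2e$ for $j=2$. For $j=1$ it is $2e$ plus the odd one of $m-2$ and $m-1$. Subtracting from $2^{m-1}$ gives~\eqref{pat1}, and shows that $\delta_j\ge2^{m-2}-2m\ge m$.

This last inequality is~\eqref{pat3} for $|J|=1$. For $J=[m]$ we use the singletons. In the other cases, $|J|(m-|J|+1)\ge2m-2$ sets of size at most $2$ meet $J$ in one point, and at most two of them are omitted.\qed
\end{proof}

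\begin{proposition}\label{prop:large}
A group $R$ with $d(R)=d$ has a tight Haar graph of valency $d+m+3$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ and $\delta_j$ be as in Lemma~\ref{lem:patterns}. Note that $3\le\delta_3\le d-3$.

\smallskip
\noindent\textsc{Step 1: the connection set.}
\smallskip

\noindent We say that $R$ is of \emph{type I} if some basis contains elements $y,y'$ with $y'y^{-1}$ an involution, and of \emph{type II} otherwise. Right translates of bases are bases. So we may choose a basis $B$ containing $1$ and an element $p\ne1$, where $p$ is an involution if $R$ is of type I.

We next choose an alternating product $t_3$ of $\delta_3$ distinct elements of $B\setminus\{1,p\}$. If $R$ is abelian, any will do. If $R$ is non-abelian, we arrange that
\begin{equation}\label{eq:t3}
\text{no reversal fixes every element of }B\cup\{t_3\}.
\end{equation}
To do so, take non-commuting $g,h\in B$ and distinct $a,a',b,b'\in B\setminus\{1,p,g,h\}$. One of $a'^{-1}a$, $a'^{-1}ag$ fails to commute with one of $b'^{-1}b$, $b'^{-1}bh$. Replacing $a$ by $ag$, or $b$ by $bh$, leaves $B$ a basis. So we may assume that $a'^{-1}a$ and $b'^{-1}b$ do not commute. Let $u$ be an alternating product of $\delta_3-2$ distinct elements of $B\setminus\{1,p,a,a',b,b'\}$. Put
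\[x=a'b^{-1}u,\qquad g_1=aa'^{-1},\qquad h_1=a'b'^{-1}ba'^{-1}.\]
Then $g_1$ and $h_1$ do not commute, and
\[g_1x=ab^{-1}u,\qquad h_1x=a'b'^{-1}u,\qquad g_1h_1x=ab'^{-1}u.\]
Each of $x,g_1x,h_1x,g_1h_1x$ is thus a candidate for $t_3$. At most one reversal fixes $B$ pointwise, so by Lemma~\ref{lem:reversal}\eqref{rev2} one of the candidates satisfies~\eqref{eq:t3}.

Label the $d-1$ elements of $B\setminus\{1,p\}$ as $x_\pi$, for $\pi\in\mathcal P\setminus\{\{1\},\{2\}\}$, so that the elements occurring in $t_3$ are those with $3\in\pi$. Put $t_1=p$ and $t_2=1$. For $j\in\{1,2\}$, define $x_{\{j\}}$ by the equation $t_j=[x_{\{j\}},\ldots]$, where the dots list the other $x_\pi$ with $j\in\pi$, in any order. The set $X=\{x_\pi\mid\pi\in\mathcal P\}$ has $B$ in its span. So $X$ is a basis and the $x_\pi$ are distinct. Put
\[A_j=\{x_\pi\mid j\in\pi\},\]
and for $j\ge4$ let $t_j$ be the alternating product of the elements of $A_j$ in any order. Now every $t_j$ is an alternating product using each element of $A_j$ exactly once. Let $T=\{t_1,\ldots,t_m\}$, and let
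\[U=\begin{cases}\{t_3,\ldots,t_m\}&\text{if $m$ is odd,}\\ \{t_3,\ldots,t_m,x_\emptyset\}&\text{if $m$ is even.}\end{cases}\]
Let $t_*$ be the alternating product of the elements listed in $U$. Finally, put
\[w=[t_1,t_2,t_*],\qquad G=\{t_1,t_2,t_*,w\},\qquad S=X\cup T\cup\{t_*,w\}.\]
The graph $\Gamma=\Haar(R,S)$ is connected, since $X\subseteq S$.

\smallskip
\noindent\textsc{Step 2: small subsets are free.}
\smallskip

\noindent We claim that
\begin{equation}\label{eq:free}
T\cup Y\cup\{x_\emptyset\}\text{ is free, for every }Y\subseteq X\text{ with }|Y|\le m-1.
\end{equation}
Start with $J_m=[m]$. Given $J_i$, use Lemma~\ref{lem:patterns}\eqref{pat3} to choose $y_i=x_\pi\notin Y$ such that $\pi\cap J_i$ is a single point $j_i$, and put $J_{i-1}=J_i\setminus\{j_i\}$. Then $y_k$ occurs once in $t_{j_k}$, and $y_i$ does not occur in $t_{j_k}$ when $i>k$. So $y_1,\ldots,y_m$ are distinct and differ from $x_\emptyset$, and they can be recovered in this order from $T$ and the rest of $X$. Replacing them by $t_1,\ldots,t_m$ therefore gives a spanning list of $d+1$ elements, that is, a basis. This proves~\eqref{eq:free}, and shows that the $x_\pi$ and $t_j$ are all distinct.

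Let $S_0=X\cup T\cup\{t_*\}$. Given at most seven members of $S_0$, choose $j\ge3$ with $t_j$ not among them. Applying~\eqref{eq:free}, and exchanging $t_j$ for $t_*$ by Lemma~\ref{lem:free}\eqref{free2}, we see that $t_*\notin X\cup T$ and that
\begin{equation}\label{eq:seven}
\text{every subset of $S_0$ of size at most $7$ is free.}
\end{equation}
For $y\in S_0$, apply Lemma~\ref{lem:free}\eqref{free2} to $\{t_1,t_2,t_*,y\}$. It shows that $w\ne y$ and that $\{y,w\}$ is free. Thus $|S|=d+m+3$, and any two elements of $S$ form a free set.

\smallskip
\noindent\textsc{Step 3: $G$ is invariant.}
\smallskip

\noindent Consider a $4$-cycle of $\Gamma$ with an edge of colour $y\notin G$. Replace each edge of colour $w$ by a walk with colours $t_1,t_2,t_*$. By~\eqref{eq:seven} and Lemma~\ref{lem:free}\eqref{free1}, the resulting closed walk uses no colour exactly once. So $y$ occurs twice, and the colours of the $4$-cycle are $y,s,y,s'$ in this order. Suppose $s\ne s'$. If neither is $w$, then $s$ is used once. If one is $w$, then at least two of $t_1,t_2,t_*$ are used once. Hence $s=s'$, and $ys^{-1}$ is an involution.

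If $R$ is of type II, this is impossible, as $\{y,s\}$ is free. The equation $w=[t_1,t_2,t_*]$ provides $4$-cycles with the four colours of $G$. So $G$ is the set of colours of the edges lying in a $4$-cycle.

If $R$ is of type I, then $G=\{1,p,t_*,pt_*\}=pG$. So $(x,1)$ and $(px,1)$ have the same four neighbours in $\Haar(R,G)$, for every $x\in R$. By Lemma~\ref{lem:K23}, $G$ is the set of colours of the edges lying in a $K_{2,3}$. In both cases $G$ is invariant.

\smallskip
\noindent\textsc{Step 4: $t_*$ and $U$ are invariant.}
\smallskip

\noindent Let $\ell=|U|\le m-1$. Take a path in $\Haar(R,S\setminus G)$, of length at most $\ell$, joining the ends of an edge of colour $g\in G$. Let $Y$ be the set of its colours that lie in $X$. By~\eqref{eq:free}, the set $T\cup Y\cup\{x_\emptyset\}$ is free, and it contains $U$ and all colours of the path.

The path uses neither $t_1$ nor $t_2$, so $g\notin\{t_1,t_2\}$ by Lemma~\ref{lem:free}\eqref{free1}. The element $w$ is an alternating product of $t_1$, $t_2$ and the elements of $U$, each used once, so $g\ne w$ by Lemma~\ref{lem:free}\eqref{free2}. Hence $g=t_*$. By Lemma~\ref{lem:free}\eqref{free3}, the path has length $\ell$ and uses precisely the colours in $U$. Such paths exist by the definition of $t_*$. So $t_*$ and $U$ are invariant.

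\smallskip
\noindent\textsc{Step 5: every colour is invariant.}
\smallskip

\noindent The set $X_0=S\setminus(G\cup U)=X\setminus U$ is invariant and free. By Lemma~\ref{lem:free}, $|t_j|_{X_0}=\delta_j$ for $j\ge3$, while $|x_\emptyset|_{X_0}=\infty$ if $x_\emptyset\in U$. These numbers are distinct, so each of $t_3,\ldots,t_m$ is invariant. Consequently so are $X$ and, by Lemma~\ref{lem:free}\eqref{free3}, the sets $A_3,\ldots,A_m$.

By Lemma~\ref{lem:patterns}\eqref{pat2} we have $A_m\setminus(A_3\cup\cdots\cup A_{m-1})=\{x_{\{m\}}\}$. So $X_1=X\setminus\{x_{\{m\}}\}$ is invariant. When $w$ is expanded as an alternating product of elements of $X$, the element $x_{\{m\}}$ occurs exactly once. Therefore
\[|t_1|_{X_1}=\delta_1,\qquad |t_2|_{X_1}=\delta_2,\qquad |w|_{X_1}=\infty.\]
Since $\{t_1,t_2,w\}$ is invariant, so is each of its elements, and so are $A_1$ and $A_2$. Each $x_\pi$ is determined by which of the $A_j$ contain it, so it is invariant too.

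\smallskip

As $\Gamma$ is connected and every colour is invariant, an automorphism fixing a vertex is trivial. Hence $\Aut(\Gamma)_0=\hat R$, and we are done if $R$ is abelian. If $R$ is non-abelian and $\Aut(\Gamma)\ne\hat R$, then the reversal given by Lemma~\ref{lem:reversal}\eqref{rev1} fixes $S$ pointwise. Since $B\cup\{t_3\}\subseteq S$, this contradicts~\eqref{eq:t3}.\qed
\end{proof}

\section{Constructions using translates in general position}\label{sec:generic}

We now treat groups with few generators, and groups that are not finitely generated. Both constructions rely on the following lemma.

\begin{lemma}\label{lem:place}
Let $C$ and $Z=Z^{-1}$ be finite subsets of a group $R$, and let $(F_i)_{i\in I}$ be a family of non-empty subsets of size at most $k$, repetitions being allowed. Assume either that $R$ is infinite and $|I|\le|R|$, or that $Z=\emptyset$ and $|R|>6kn^3$, where $n=|C|+\sum_i|F_i|$ is finite.

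Then there are $u_i\in R$ such that the sets $C$ and $u_iF_i$, called the \term{pieces}, are pairwise disjoint and satisfy the following. For each $z\in R$, at most $2k$ ordered pairs $(s,s')$ taken from different pieces have $s^{-1}s'=z$, and at most $2k$ have $ss'^{-1}=z$. If $z\in Z$, there are no such pairs.
\end{lemma}
\begin{proof}
Well-order $I$ in the least possible order type, and choose the $u_i$ in turn. Let $V$ be the union of $C$ and the earlier pieces, and let
\[\Delta=\{1\}\cup Z\cup V^{-1}V\cup VV^{-1}.\]
Choose $u_i$ so that neither $s^{-1}u_if$ nor $u_ifs^{-1}$ lies in $\Delta$, for any $s\in V$ and $f\in F_i$. This excludes at most $2k|V||\Delta|$ elements, which is less than $|R|$ under either assumption.

As $\Delta=\Delta^{-1}$, all pairs from different pieces with $s^{-1}s'=z$ arise at a single step, and none arises if $z\in Z\cup\{1\}$. At that step, each element of the new piece is the first entry of at most one such pair and the second entry of at most one. The same applies to $ss'^{-1}$.\qed
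\end{proof}

For $P,Q\subseteq R$, the pairs between $Q^{-1}\times\{-1\}$ and $P\times\{1\}$ have colour set $PQ$. They form a complete bipartite subgraph of $\Haar(R,S)$ exactly when $PQ\subseteq S$.

\begin{proposition}\label{prop:core}
Let the group $H$ be generated by $r\ge1$ distinct non-identity elements, let $n=300(r+1)(r+2)$, and suppose that $|H|>36n^3$. Then there are $C'\subseteq C\subseteq H$, with $|C|\le n+1$, such that $\Haar(H,C)$ is tight, $\Haar(H,C')$ is connected, and every edge of $\Haar(H,C')$ lies in a $K_{6,100}$ of that graph.
\end{proposition}
\begin{proof}
Call the generators $a_1,\ldots,a_r$, and put $a_0=1$. Apply Lemma~\ref{lem:place} to the set $\{a_0,\ldots,a_r\}$ and five singletons. This gives a $5$-set $W$, containing no $a_i$, with $|gW\cap W|\le2$ for all $g\ne1$. Put $F_i=W\cup\{a_i\}$. Then
\begin{equation}\label{eq:overlap}
|gF_i\cap F_j|\le4\qquad\text{for all $g\ne1$ and all $i,j$.}
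\end{equation}
Apply Lemma~\ref{lem:place} again, with empty initial set, to the family consisting of $100(i+1)$ copies of $F_i$ for each $0\le i\le r$. Let $C'$ be the union of the pieces, so that $|C'|=n$. Every edge of $\Gamma'=\Haar(H,C')$ lies in a $K_{6,100}$. Also $\Gamma'$ is connected, since $C'^{-1}C'$ contains $W^{-1}a_i$ for every $i$, including $i=0$.

For $Q\subseteq H$ of size $5$ or $6$, let $\nu(Q)$ be the number of $p\in H$ with $pQ\subseteq C'$. This is the number of common neighbours of $Q^{-1}\times\{-1\}$, and it is unchanged when $Q$ is translated on the left. Fix $q_0\in Q$. For each other $q\in Q$, at most $12$ elements $p$ put $pq_0$ and $pq$ in different pieces. So, up to an excess of at most $60$, $\nu(Q)$ counts the $p$ for which $pQ$ lies in a single piece.

This last count is $0$ unless a translate of $Q$ lies in some $F_i$. If $Q\subseteq F_i$, then by~\eqref{eq:overlap} it equals the number of pieces $uF_j$ with $Q\subseteq F_j$. That number is $M=\sum_{j=0}^r100(j+1)$ if $Q=W$, and $100(i+1)$ otherwise. As $M\ge100(r+2)$, we conclude that
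\begin{itemize}
\item the left translates of $W$ are the $5$-sets $Q$ with $\nu(Q)\ge M$;
\item the left translates of $F_i$ are the $6$-sets $Q$ with $0\le\nu(Q)-100(i+1)\le60$.
\end{itemize}

Let $\varphi\in\Aut(\Gamma')_0$, and define $f$ by $(q^{-1},-1)^\varphi=(f(q)^{-1},-1)$. Then $f$ preserves $\nu$. So for each $g\in H$ there is $g'\in H$ with $f(gW)=g'W$. The set $f(gF_i)$ is a translate of $F_i$ containing $g'W$, so it equals $g'F_i$ by~\eqref{eq:overlap}. Hence $f(ga_i)=g'a_i$. Taking $i=0$ gives $g'=f(g)$. Thus $f(ga_i)=f(g)a_i$ for all $g$ and $i$, and so $f(g)=f(1)g$. This means that $\varphi$ agrees with an element of $\hat H$ on $H\times\{-1\}$.

If two vertices of $H\times\{1\}$ had the same neighbourhood, we would have $gC'=C'$ for some $g\ne1$. By~\eqref{eq:overlap}, each of the at least $300$ pieces would contain an element $s$ with $gs$ in a different piece, contrary to Lemma~\ref{lem:place}. Therefore $\Aut(\Gamma')_0=\hat H$.

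If $\Gamma'$ is tight, take $C=C'$. Otherwise $H$ is non-abelian and Lemma~\ref{lem:reversal}\eqref{rev1} provides a reversal $\sigma$. Take non-commuting $g,h\in H$. Since $|H|>4n^3$, there is $x_0$ such that none of $x_0,gx_0,hx_0,ghx_0$ lies in $C'C'^{-1}C'$. By Lemma~\ref{lem:reversal}\eqref{rev2}, one of them, say $x$, is moved by $\sigma$. Let $C=C'\cup\{x\}$.

No $4$-cycle of $\Haar(H,C)$ uses the colour $x$ exactly once. By Lemma~\ref{lem:K23}, the edges of colour $x$ are therefore precisely those lying in no $K_{2,3}$. So every automorphism of $\Haar(H,C)$ preserves the colour $x$ and belongs to $\Aut(\Gamma')$. As $\sigma(x)\ne x$, it belongs to $\hat H$.\qed
\end{proof}

\begin{proposition}\label{prop:infinite}
A group $R$ that is not finitely generated has a tight Haar graph.
\end{proposition}
\begin{proof}
Choose $a_1,a_2,\ldots$ with each $a_i$ outside the subgroup generated by its predecessors, and with $a_1a_2\ne a_2a_1$ if $R$ is non-abelian. The subgroup $H=\langle a_1,\ldots,a_r\rangle$ has order at least $2^r$, so Proposition~\ref{prop:core} applies to it for some $r\ge2$. Let $C'\subseteq C\subseteq H$ be the resulting sets, and let $L=\max_{s\in C}|s|_{C'}$, which is finite. Fix distinct $h,h'\in H\setminus\{1\}$ with $hh'\ne1$. Let $Z=Z^{-1}$ be a finite set containing $h$, $h'$, $C^{-1}C$, $CC^{-1}$, and $C^{-1}g$ for every $g$ with $|g|_C\le L$.

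By Babai's theorem~\cite{BabaiInf}, there is $D\subseteq R$ such that $\Cay(R,D)$ is a DRR. This digraph is connected, because a disconnected Cayley digraph of an infinite group has non-trivial automorphisms fixing a vertex. So $D$ generates $R$.

Apply Lemma~\ref{lem:place} to $C$, $Z$ and the family consisting of $\aleph_0$ copies of $\{1,h,h',z\}$ for each $z\in D\setminus H$. Let $S$ be the union of the pieces. The group $\langle S^{-1}S\rangle$ contains $H$ and $D\setminus H$, so $\Gamma=\Haar(R,S)$ is connected.

We first show that $C$ is invariant. Suppose that $PQ\subseteq S$ with $|Q|=5$ and $|P|=33$. Counting as in the previous proof, at most $4\cdot8$ elements $p\in P$ have $pQ$ meeting two pieces. So some $pQ$ lies in one piece, which must be $C$, as the other pieces have size $4$. Then $Q^{-1}Q\subseteq Z$, so every $pQ$ with $p\in P$ lies in one piece, and $PQ\subseteq C$. The same holds when $|P|=5$ and $|Q|=33$, using the quotients $ss'^{-1}$.

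The invariant set $C''$ of colours of edges lying in a $K_{5,33}$ thus satisfies $C'\subseteq C''\subseteq C$. By the choice of $L$ and $Z$, we have $C=\{s\in S\mid|s|_{C''}\le L\}$. So $C$ is invariant.

Let $\varphi\in\Aut(\Gamma)$. If $R$ is abelian, assume also that $\varphi\in\Aut(\Gamma)_0$. We must show that $\varphi\in\hat R$. The components of $\Haar(R,C)$ are the sets $Hx\times\{-1,1\}$, and each is the image under $\rho_x$ of the tight graph $\Haar(H,C)$. So $\varphi$ permutes these components and acts on each as a right translation. That is, there is a permutation $f$ of $R$ with
\begin{equation}\label{eq:equivariant}
(x,\varepsilon)^\varphi=(f(x),\varepsilon)\quad\text{and}\quad f(gx)=gf(x)\qquad(x\in R,\ g\in H).
\end{equation}

Call $s\in S\setminus C$ \emph{marked} if $sh,sh'\in S$. An edge $\{(x,-1),(y,1)\}$ with colour outside $C$ has a marked colour if and only if $(y,1)$ is adjacent to both $(h^{-1}x,-1)$ and $(h'^{-1}x,-1)$. By~\eqref{eq:equivariant}, $\varphi$ preserves the set of edges with marked colours. Since $h,h'\in Z$, a marked element $s$ lies in the same piece as $sh$ and $sh'$. None of $hh'$, $h'h$, $zh$ lies in $\{1,h,h',z\}$, so the only marked element of a piece $u\{1,h,h',z\}$ is $u$.

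Now let $x,x'\in R$ with $g=xx'^{-1}\notin H$. Consider the common neighbours of $(x,-1)$ and $(x',-1)$ that are joined to $(x,-1)$ by an edge with a marked colour. They correspond to the marked elements $s$ with $sg\in S$. There are infinitely many of these if $g\in D$, and at most $8$ otherwise. Together with~\eqref{eq:equivariant}, this shows that, for all $x,x'\in R$, we have $xx'^{-1}\in D$ if and only if $f(x)f(x')^{-1}\in D$. So $f$ is an automorphism of $\Cay(R,D)$. It is therefore a right translation, and $\varphi\in\hat R$.\qed
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:large}}

\noindent\textsc{Proof of Theorem~\ref{thm:main}.}
If $R$ is not finitely generated, we apply Proposition~\ref{prop:infinite}. Every spanning set of such a group has cardinality $|R|$, so $v(R)=|R|$.

Let $R$ be finitely generated, and put $d=d(R)$. Connectedness gives the lower bound $d+1$. If $d\ge2^{13}$, Proposition~\ref{prop:large} gives $v(R)\le d+\log_2d+5$. Suppose that $d<2^{13}$, and let $n_0=300\cdot2^{13}(2^{13}+1)$. If $|R|>36n_0^3$, Proposition~\ref{prop:core} gives $v(R)\le n_0+1$. Otherwise Theorem~\ref{thm:MS} gives $v(R)\le|R|\le36n_0^3$. So we may take $c=36n_0^3$.\qed

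\bigskip

\noindent\textsc{Proof of Theorem~\ref{thm:large}.}
Part~\eqref{large1} is Proposition~\ref{prop:large}.

Let $R$ be $C_2^d$ or $D_8\times C_2^{d-2}$, and let $\Haar(R,S)$ be tight of valency $k$. Write $\bar s$ for the image of $s$ in the Frattini quotient $V\cong\mathbb F_2^d$ of $R$. The images of the elements of $S$ span $V$ affinely. So the space of affine dependencies
\[E=\Bigl\{\lambda\in\mathbb F_2^S\Bigm|\sum_{s\in S}\lambda_s=0,\ \sum_{s\in S}\lambda_s\bar s=0\Bigr\}\]
has dimension $\mu=k-d-1$. The functionals $\epsilon_s:\lambda\mapsto\lambda_s$ span the dual space $E^*$.

If $\alpha\in\Aut(R)$ and $b\in R$ satisfy $b\alpha(S)=S$, then
\[(x,-1)\mapsto(\alpha(x),-1),\qquad(y,1)\mapsto(b\alpha(y),1)\]
is an automorphism of the graph fixing $(1,-1)$. By tightness it is trivial. Hence
\begin{equation}\label{eq:affine}
\text{no map $x\mapsto b\alpha(x)$ induces a non-trivial permutation of $S$.}
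\end{equation}

\smallskip
\noindent\textsc{Assume that $R=C_2^d$.}
\smallskip

\noindent A permutation of $S$ that preserves $E$ extends to an affine bijection of $R=V$, so it is trivial by~\eqref{eq:affine}. If $\epsilon_s=\epsilon_{s'}$ with $s\ne s'$, then the transposition $(s\ s')$ preserves $E$. So the $\epsilon_s$ are distinct, and in particular $\mu\ge2$.

Suppose that fewer than $\mu$ elements of $E^*$ are not of the form $\epsilon_s$. They lie in a hyperplane, which is fixed pointwise by some transvection $\tau\ne1$. Then $\tau(\epsilon_s)=\epsilon_{\theta(s)}$ for a permutation $\theta$ of $S$, and $\theta\ne1$ because the $\epsilon_s$ span $E^*$. For $\lambda\in E$, the vector $(\lambda_{\theta(s)})_{s\in S}$ is the image of $\lambda$ under the transpose of $\tau$. So $\theta$ preserves $E$, a contradiction. Therefore $2^\mu\ge k+\mu=d+2\mu+1$. This gives $\mu\ge m(d)$, and proves~\eqref{large2}.

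\smallskip
\noindent\textsc{Assume that $R=D_8\times C_2^{d-2}$.}
\smallskip

\noindent The centre of $R$ is elementary abelian of index $4$. Suppose that $k>4\cdot2^\mu$. Then there are distinct $s,s'\in S$ such that $\epsilon_s=\epsilon_{s'}$ and $z=s^{-1}s'$ is a central involution. The indicator function of $\{s,s'\}$ is orthogonal to $E$. So it is the restriction to $S$ of $\chi+\beta$, for some homomorphism $\chi:R\to\mathbb F_2$ and some $\beta\in\mathbb F_2$.

As $\chi(z)=0$, the map $\alpha:x\mapsto xz^{\chi(x)}$ is an automorphism of $R$. Now $x\mapsto z^\beta\alpha(x)$ exchanges $s$ and $s'$ and fixes the rest of $S$, contrary to~\eqref{eq:affine}. Hence $\mu\ge\log_2k-2$, and $k=d+1+\mu\ge d+\log_2d-1$. This proves~\eqref{large3}.\qed

\end{document}
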